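# First-come-first-served matching as a convex volume: complexity, approximation, and the optimality of uniform redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-come-first-served (FCFS) matching models and redundancy queues have product-form stationary laws, but the known formulas for their performance have exponentially many terms. We show that their normalizing constants, matching rates and waiting times are governed by an exponential measure on one explicit convex cone. This has three consequences.

1. These quantities have a fully polynomial randomized approximation scheme, on every compatibility graph and at every stable load.
2. Computing them exactly is #P-hard, as conjectured by Adan, Bušić, Mairesse and Weiss and by Weiss.
3. Uniform power-of-$d$ sampling minimizes the number of jobs in a redundancy system in the likelihood ratio order, for every system size and every load.

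The third result also needs a new inequality for monotone functions of exponential variables. It proves the stochastic dominance conjecture of Cardinaels, Borst and van Leeuwaarden in a stronger form.

## 1. Introduction

### 1.1 The models

Let $V$ be a finite set of classes, with a loopless compatibility graph and rates $\alpha_i>0$. We write $\Gamma(i)$ and $\Gamma(I)$ for neighbourhoods, $\alpha(I)=\sum_{i\in I}\alpha_i$, and $\mathbf 1_I$ for indicator vectors.

**Model G (general matching [13, 23, 25]).** The graph is connected and non-bipartite. Class-$i$ items arrive as independent Poisson processes of rate $\alpha_i$. An arrival leaves with the oldest compatible waiting item, and waits if there is none. In this model we put $S=\emptyset$.

**Model R (redundancy, or directed matching [18, 27]).** The graph is bipartite, with customer classes $C$ and server classes $S$. Every customer class has a neighbour. We write $\lambda_i=\alpha_i$ on $C$ and $\mu_j=\alpha_j$ on $S$. The rule is the same, except that a server item that finds no match is lost. The resulting Markov process is also that of cancel-on-completion redundancy with FCFS exponential servers of speeds $\mu_j$.

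In G and R, call $I$ *admissible* if it is an independent subset of $V\setminus S$, and put $\Delta(I)=\alpha(\Gamma(I))-\alpha(I)$. The model is stable if and only if $\Delta(I)>0$ for all nonempty admissible $I$. The word of waiting classes, oldest first, then has stationary law
$$\pi(c_1,\dots,c_q)=\frac1Z\prod_{p=1}^q\frac{\alpha_{c_p}}{\alpha(\Gamma(\{c_1,\dots,c_p\}))}\tag{1}$$
on words whose set of letters is admissible [13, 18, 25].

In stationarity, let $r_{ij}$ be the rate of $\{i,j\}$-matches. For $i\notin S$, let $Q_i$ be the number of waiting class-$i$ items and $T_i$ the time until a class-$i$ item is matched. Put $L=\sum_i\mathbb EQ_i$.

**Model B (FCFS infinite bipartite matching [1, 2, 10]).** The graph on $C\sqcup S$ is connected and bipartite, and $\lambda(C)=\mu(S)=1$. An i.i.d. customer sequence with law $\lambda$ is matched to an independent i.i.d. server sequence with law $\mu$. Each customer in turn takes the earliest unmatched compatible server.

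In R and B, put $n=|S|$ and
$$\delta(A)=\mu(A)-\lambda(\{i\in C:\Gamma(i)\subseteq A\}),\qquad A\subseteq S.$$
Model R is stable exactly when $\delta(A)>0$ for all $A\neq\emptyset$. Model B is stable exactly when $\delta(A)>0$ for all $A\ne\emptyset,S$. In that case the fraction of $(i,j)$-matches in B converges almost surely to a constant $r_{ij}$ [2].

The normalizing constant of B is
$$Z=\prod_{j\in S}\mu_j\;\sum_\sigma\prod_{k=1}^{n-1}\frac1{\delta(A_k^\sigma)}.\tag{2}$$
Here $\sigma$ runs over the orderings of $S$, and $A^\sigma_k$ is the set of the first $k$ elements. The explicit prefactor depends on which of the Markov chains in [1, 2] is used.

### 1.2 Previous results

**Computation.** Adan and Weiss [2] expressed the matching rates of B as sums over permutations. Related formulas for G and R appear in [25, 27]. Comte [13] replaced such sums in G by a recursion over independent sets, and Comte and Dorsman [14] did so in B. These recursions are still exponential, which [13] identifies as the limit on their use.

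Polynomial algorithms are known for special graphs [6], and there are heuristic approximations for general graphs [3, 16]. I know of no earlier polynomial-time approximation with an error guarantee on general graphs.

Adan, Bušić, Mairesse and Weiss [1, §1] conjectured that the normalizing constant of B is #P-hard to compute. Weiss [27, §1 and §4] made the same conjecture for the normalizing constant and the matching rates of R.

**Design.** Take R with $n$ servers of speed 1. Jobs arrive at total rate $\Lambda$, and each is sent to a $d$-element set $e$ of servers with probability $p_e$. By (1), the stationary number of jobs $Q(p)$ satisfies
$$\mathbb P(Q(p)=q)\propto\Lambda^qf_q(p),\qquad f_q(p)=\sum_{e_1,\dots,e_q}\prod_{l=1}^q\frac{p_{e_l}}{|e_1\cup\dots\cup e_l|}.\tag{3}$$
Let $p^*$ be the uniform distribution. For $d=2$, Cardinaels, Borst and van Leeuwaarden [11] made two conjectures:

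- $Q(p^*)\le_{\rm st}Q(p)$ for every $p$ (their Conjecture 1);
- $p^*$ minimizes every $f_q$ (their Conjecture 2, the light-traffic version).

They proved the first when $p$ is the homogeneous ring on four servers. Brosch, Laurent and Steenkamp [9] posed the second question for all $d$. They proved that $f_q$ is convex for $q=2$ and for $(q,d)=(3,2)$. Polak [26] reached $q\le9$ for $d=2$ with computer assistance.

### 1.3 New results

Let $K$ be the cone of $x\in\mathbb R^V$ such that
$$x_i+x_j\ge0\quad\text{for every edge }ij.$$
In R, impose also $x_j\ge0$ for all $j\in S$. In B, impose also $x_{j_0}=0$ for one fixed $j_0\in S$, and use Lebesgue measure on the other coordinates.

**Theorem 1 (cone formula).** *In each stable model,*
$$Z=\prod_{i\in V}\alpha_i\int_Ke^{-\alpha\cdot x}\,dx.\tag{4}$$
*Let $X$ have density proportional to $e^{-\alpha\cdot x}$ on $K$, and put $M_i=\min_{k\in\Gamma(i)}X_k$. For $i\notin S$ and $j\in\Gamma(i)$,*
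$$r_{ij}=\alpha_i\,\mathbb P(X_j=M_i).\tag{5}$$
*In G and R, $T_i$ has the law of $M_i^+$, and $Q_i$ is mixed Poisson with parameter $\alpha_iM_i^+$.*

**Theorem 2 (approximation).** *Given a stable model with rational rates written in binary, a randomized algorithm computes each of the following to relative error $\varepsilon$, with probability at least $1-\eta$:*

- *in all three models, $Z$ and any $r_{ij}$;*
- *in G and R, also $L$, $\mathbb P(T_i>0)$ and any moment $\mathbb ET_i^m$.*

*Its running time is polynomial in the input length, $1/\varepsilon$, $\log(1/\eta)$ and $m$.*

The running time therefore stays polynomial when the rates are exponentially close to instability, or the target quantity is exponentially small.

**Theorem 3 (hardness).** *In each model, computing $Z$ exactly is #P-hard under polynomial-time Turing reductions, and so is computing a given $r_{ij}$. In G and R, so is computing $L$. This holds even when the rates, before normalization, are integers written in unary.*

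**Theorem 4 (uniform sampling is optimal).** *Let $1\le d\le n$, and let $p$ be any probability distribution on the $d$-subsets of the servers.*

1. *Every $f_q$ is convex on the nonnegative orthant, and $f_q(p)\ge f_q(p^*)$.*
2. *The ratio $f_q(p)/f_q(p^*)$ is nondecreasing in $q$.*

*Hence, whenever the system with $p$ is stable, so is the uniform system, and $Q(p^*)$ is smaller than $Q(p)$ in the likelihood ratio order. In particular, $Q(p^*)\le_{\rm st}Q(p)$.*

**Borrowed ideas.** Sums over orderings are treated as integrals over cones in [7]. Integral formulas for closed queueing networks appear in [12]. The vector of minima in Section 5 has a Marshall–Olkin law [24]. Proposition 6 is a comparison in the excess wealth order [17, 22], and the passage from that order to mean residual lives follows [21]. The induction on a profile function is in the spirit of Bobkov [5].

## 2. Proof of the cone formula

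### 2.1 Models G and R

Let $s=(s_1,\dots,s_k)$, with $k\ge0$, list an admissible set $I$ without repetition. Put $I_p=\{s_1,\dots,s_p\}$. The negative coordinates of a point of $K$ form an admissible set. So, up to null sets, $K$ is the disjoint union of the chambers
$$K_s=\{x\in K:\ x_{s_1}<\dots<x_{s_k}<0,\ \ x_j\ge0\text{ for }j\notin I\}.$$

On $K_s$, use the coordinates
$$D_p=x_{s_{p+1}}-x_{s_p}\quad(x_{s_{k+1}}:=0),\qquad u_j=x_j-\sum_{p:\,j\in\Gamma(I_p)}D_p\quad(j\notin I).$$
The sum subtracted from $x_j$ equals $\max(0,\max_{i\in I\cap\Gamma(j)}(-x_i))$. This linear change of variables has Jacobian $\pm1$ and maps $K_s$ onto the positive orthant, up to null sets. Moreover,
$$\alpha\cdot x=\sum_{p=1}^k\Delta(I_p)D_p+\sum_{j\notin I}\alpha_ju_j.$$
Thus the integral in (4) is finite if and only if the model is stable. In that case
$$\prod_i\alpha_i\int_{K_s}e^{-\alpha\cdot x}dx=\prod_{p=1}^k\frac{\alpha_{s_p}}{\Delta(I_p)},\tag{6}$$
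and, given $X\in K_s$, the $D_p$ are independent exponentials of rates $\Delta(I_p)$.

A word whose classes first occur in the order $s$ has the form $s_1v_1\cdots s_kv_k$, where $v_p$ is any word over $I_p$. Its unnormalized weight in (1) is
$$\prod_{p=1}^k\frac{\alpha_{s_p}}{\Delta(I_p)}\left[\frac{\Delta(I_p)}{\alpha(\Gamma(I_p))}\prod_{\text{letters }i\text{ of }v_p}\frac{\alpha_i}{\alpha(\Gamma(I_p))}\right].$$
The bracket is the probability that Poisson processes of rates $(\alpha_i)_{i\in I_p}$ spell $v_p$ during an independent exponential time of rate $\Delta(I_p)$. Summing over words and using (6) proves (4).

This also gives a coupling. Given $X$, for each $i$ with $X_i<0$, place one class-$i$ item at time $X_i$ and further class-$i$ items at Poisson rate $\alpha_i$ on $(X_i,0)$. The resulting chronological word has law $\pi$.

**Waiting times.** Fix $i\notin S$. Given the other coordinates, $X_i+M_i$ is exponential of rate $\alpha_i$. The class-$i$ items of the coupling therefore form a Poisson process on $(-M_i,0)$. This gives the law of $Q_i$.

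Class-$i$ items leave in order of arrival, and later class-$i$ arrivals cannot affect a waiting one. The distributional Little law [20], applied as in [13, §4.5], gives
$$\mathbb Ez^{Q_i}=\mathbb Ee^{-\alpha_i(1-z)T_i}\qquad(0\le z\le 1).$$
Hence $T_i$ has the law of $M_i^+$.

**Matching rates.** Poisson arrivals see the stationary law, so the coupling gives
$$r_{ij}=\alpha_i\mathbb P(X_j=M_i<0)+\alpha_j\mathbb P(X_i=M_j<0).$$
Let $F=\{x\in K:x_i+x_j=0,\ x_j>0\}$. Give $F$ Lebesgue measure in the coordinates other than $x_i$, or equivalently in those other than $x_j$.

On the event $\{X_i=M_j<0\}$, integrate out $x_j\in[-x_i,\infty)$. This shows that $\alpha_j\mathbb P(X_i=M_j<0)$ is the integral over $F$ of the density of $X$. On the event $\{X_j=M_i>0\}$, integrate out $x_i\in[-x_j,\infty)$. This shows that $\alpha_i\mathbb P(X_j=M_i>0)$ is the same integral. Equation (5) follows.

### 2.2 The server coordinates

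In R and B, put
$$H(y)=\sum_{i\in C}\lambda_i\min_{j\in\Gamma(i)}y_j,\qquad h(y)=e^{H(y)-\mu\cdot y}\qquad(y\in\mathbb R^S).$$
Integrating out the customer coordinates turns the right side of (4) into $\prod_j\mu_j\int h$. The domain is $\mathbb R_+^S$ in R and $\{y_{j_0}=0\}$ in B. Likewise, $(X_j)_{j\in S}$ has density proportional to $h$ on that domain.

If $y_{\sigma_1}\ge\dots\ge y_{\sigma_n}$ and $y_{\sigma_{n+1}}:=0$, then
$$\mu\cdot y-H(y)=\sum_{k=1}^n\delta(A^\sigma_k)(y_{\sigma_k}-y_{\sigma_{k+1}}).\tag{7}$$
In B we have $\delta(S)=0$, so integrating over the gaps recovers (2). This proves (4) for B. In R we obtain
$$Z=\prod_j\mu_j\sum_\sigma\prod_{k=1}^n\frac1{\delta(A_k^\sigma)}=\mathbb E\,e^{H(\xi)},\tag{8}$$
where the $\xi_j$ are independent exponentials of rates $\mu_j$.

### 2.3 Matching rates in model B

Generate the server sequence by independent Poisson processes of rates $\mu_j$. Let $y_j$ be the position of the first unmatched class-$j$ server. At each step, a class-$i$ customer appears with probability $\lambda_i$ and selects the $j\in\Gamma(i)$ with least $y_j$. That coordinate then increases by an independent exponential of rate $\mu_j$. So $j$ is selected with probability $\partial_jH(y)$.

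This is a Markov chain on $\mathbb R^S/\mathbb R\mathbf 1$. The function $h$ is well defined and integrable on that quotient. One step maps the density $h$ to
$$\begin{aligned}
&\sum_j\int_0^\infty h(y-t\mathbf 1_j)\,\partial_jH(y-t\mathbf 1_j)\,\mu_je^{-\mu_jt}\,dt\\
&\qquad=e^{-\mu\cdot y}\sum_j\mu_j\int_0^\infty(\partial_je^H)(y-t\mathbf 1_j)\,dt=h(y).
\end{aligned}$$
The last equality uses $\mu(S)=1$ and $H(y-t\mathbf 1_j)\to-\infty$. So $h$ is invariant.

The actual initial state consists of independent exponentials, and so has a strictly positive density on the quotient. The almost sure convergence of the matching frequencies to $r_{ij}$ therefore holds from almost every initial state, and hence under the stationary start. Bounded convergence gives (5). ∎

## 3. Proof of Theorem 2

We use the theorem of Dyer, Frieze and Kannan [15]: the volume of a bounded polytope given by rational inequalities can be approximated to relative error $\varepsilon$, with probability $1-\eta$, in time polynomial in the description length, $1/\varepsilon$ and $\log(1/\eta)$. Linear programming detects an empty interior and otherwise supplies the inner and outer balls their algorithm needs [19].

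If $K'\subseteq\mathbb R^N$ is a full-dimensional polyhedral cone and $\ell$ is linear with $\int_{K'}e^{-\ell}<\infty$, then $\ell>0$ on $K'\setminus\{0\}$. So $K'\cap\{\ell\le1\}$ is bounded, and homogeneity gives
$$\int_{K'}e^{-\ell}=N!\,\operatorname{vol}(K'\cap\{\ell\le1\}).$$

Apply this with $\ell=\alpha\cdot x$. Taking $K'=K$ approximates $Z$ by (4). By Theorem 1, each quantity below is the integral over the indicated cone divided by the integral over $K$.

| Quantity | Cone |
|---|---|
| $r_{ij}/\alpha_i$ | $\{x\in K: x_j\le x_k\text{ for all }k\in\Gamma(i)\}$ |
| $\mathbb P(T_i>0)$ | $\{x\in K: x_k\ge0\text{ for all }k\in\Gamma(i)\}$ |
| $\mathbb ET_i^m$ | $\{(x,t)\in K\times\mathbb R^m: 0\le t_l\le x_k\text{ for all }l\le m,\ k\in\Gamma(i)\}$ |

All these integrals are finite, and all the polytopes have descriptions of polynomial length. Approximate each numerator and denominator to relative error $\varepsilon/3$. Finally, $L=\sum_{i\notin S}\alpha_i\mathbb ET_i$ is a sum of nonnegative terms. ∎

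## 4. Proof of Theorem 3

We reduce from counting the linear extensions of a poset, which is #P-complete by Brightwell and Winkler [8]. Interpolation keeps the rates small.

**Lemma 5.** *Consider G or R on $v$ classes. Suppose the rates are affine functions of $t$ with integer coefficients of absolute value at most $b$, and the model is stable for all $t\ge1$. Then there is an explicit polynomial $D$, positive on $[1,\infty)$, such that $D$, $DZ$ and $DZL$ are polynomials of degree $\mathrm{poly}(v,b)$.*

*Consequently, $Z(t)$ and $L(t)$ can each be recovered in time $\mathrm{poly}(v,b)$ from their values at the first $\mathrm{poly}(v,b)$ positive integers.*

*Proof.* Section 2.1 gives
$$Z=\sum_s\prod_p\frac{\alpha_{s_p}}{\Delta(I_p)},\qquad ZL=\sum_s\Big(\prod_p\frac{\alpha_{s_p}}{\Delta(I_p)}\Big)\sum_p\frac{\alpha(\Gamma(I_p))}{\Delta(I_p)}.$$
Each $\Delta(I_p)$ is affine in $t$, is positive on $[1,\infty)$, and has integer coefficients of absolute value at most $vb$. There are at most $(2vb+1)^2$ such functions. Let $D$ be the $(v+1)$-st power of their product.

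A rational function whose numerator and denominator have degree at most $N$ is recovered from $2N+1$ values by solving a linear system. ∎

**Step 1: $Z$ in R.** Given a poset on $n$ elements, create one server of rate $t+1$ and one customer class of rate $t$ for each element. Customer $u$ is compatible with the servers $w\succeq u$. Then
$$\delta(A)=|A|+t\,\#\{u\in A:\text{some }w\succeq u\text{ lies outside }A\}.$$
The model is stable, and the coefficient of $t$ vanishes exactly when $A$ is an up-set. By (8),
$$\lim_{t\to\infty}\frac{n!\,Z(t)}{(t+1)^n}=\#\{\sigma:\text{every }A_k^\sigma\text{ is an up-set}\}.$$
This is the number of linear extensions. Lemma 5 completes the reduction.

For the remaining steps, fix a stable instance of R with unary integer rates. Write $Z_R$ and $L_R$ for its constants. Let $Z^{(j)}$ be the normalizing constant after deleting server $j$ and all its neighbours. The smaller instance is again stable. Deleting servers one at a time ends at the empty model, where $Z=1$. So computing the ratio $Z^{(j)}/Z_R$ is #P-hard.

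**Step 2: matching rates in R.** By (1), $Z^{(j)}/Z_R$ is the probability that no customer compatible with $j$ is waiting. This probability equals $1-\sum_ir_{ij}/\mu_j$.

**Step 3: $L$ in R.** Multiply all server rates by $t\ge1$. By (1), $L(t)=-tZ'(t)/Z(t)$ and $Z(\infty)=1$. The polynomial $P=DZ$ has degree at most a known polynomial bound $N$, and
$$P'(t)=\big(D'(t)/D(t)-L(t)/t\big)P(t).$$
An oracle for $L$ turns this identity at $t=1,\dots,2N$ into linear equations for the coefficients of $P$.

If $\tilde P$ is another solution of degree at most $N$, then $\tilde P'P-\tilde PP'$ has degree less than $2N$ and has $2N$ zeros. So $\tilde P$ is a scalar multiple of $P$. The condition $Z(\infty)=1$ fixes the scalar, and we obtain $Z(1)=Z_R$.

**Step 4: model B.** Add a customer class $0$, compatible with all servers, with rate $\lambda_0=\mu(S)-\lambda(C)>0$. Divide all rates by $\mu(S)$. The graph is connected, and class $0$ does not affect $\delta(A)$ for $A\ne S$. So this is a stable instance of B.

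Comparing (2) and (8) gives $Z_B=\lambda_0Z_R$. The orderings that end in $j$ contribute $\mu_jZ^{(j)}$ to (2). By (5) and (7),
$$r_{0j}=\lambda_0\,\frac{\mu_jZ^{(j)}}{Z_B}=\mu_j\frac{Z^{(j)}}{Z_R}.$$
Hence both $Z$ and the matching rates of B are #P-hard.

**Step 5: model G.** Return to integer rates. Add class $0$ as above, and two more classes $a,b$ forming a triangle with it. Set $\alpha_0=\lambda_0+t$ and $\alpha_a=\alpha_b=t$. Substitute
$$x_i=x_i'+x_0\quad(i\in C),\qquad x_j=x_j'-x_0\quad(j\in S).$$
The cone becomes the product of the cone of R, in the variables $x'$, and the cone of the triangle, in $(x_0,x_a,x_b)$. The linear form $\alpha\cdot x$ becomes
$$\sum_{i\in C\cup S}\alpha_ix_i'+t(x_0+x_a+x_b).$$

The triangle with equal rates has $Z=4$ and $L=3/2$, by the sums in Lemma 5. The integral over the product cone is therefore finite, so the new model is stable, and
$$Z_G=4(1+\lambda_0/t)\,Z_R.$$
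By (5), the matching rates between $C$ and $S$ equal those of R. This proves hardness of $Z$ and of the matching rates.

Finally, write $(X_0,X_a,X_b)=\zeta/t$. The law of $(X',\zeta)$ does not depend on $t$. Consider the terms of $L_G=\sum_i\mathbb E[\alpha_iM_i^+]$ as $t\to\infty$.

- For $i\in C$, we have $M_i=M_i'-\zeta_0/t\to M_i'$.
- For $j\in S$, we have $M_j^+\le\zeta_0^+/t\to0$.
- The terms for $a$ and $b$ equal those of the triangle.
- For class $0$, we have $\alpha_0M_0^+=(1+\lambda_0/t)\min(\zeta_a,\zeta_b,\,t\min_{j\in S}X'_j-\zeta_0)^+\to\min(\zeta_a,\zeta_b)^+$.

Dominated convergence gives $L_G(t)\to L_R+3/2$. By Lemma 5, an oracle for $L$ in G computes $L_R$, which is #P-hard by Step 3. ∎

## 5. Proof of Theorem 4

From now on $\xi_1,\xi_2,\dots$ are independent exponentials of mean 1. For nonnegative weights $p$ on $d$-sets, put
$$W_p=\sum_ep_e\min_{j\in e}\xi_j,\qquad p(A)=\sum_{e\subseteq A}p_e.$$

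### 5.1 Convexity

For small $\Lambda$, equations (1) and (8) give $\sum_q\Lambda^qf_q(p)=\mathbb Ee^{\Lambda W_p}$. Hence
$$f_q(p)=\mathbb EW_p^q/q!.\tag{9}$$
Since $W_p$ is nonnegative and linear in $p$, the polynomial $f_q$ is convex.

If $p$ is a probability distribution, $W_{p^*}$ is the average of $W_p$ over all permutations of the $\xi_j$. Jensen's inequality gives
$$\mathbb E\psi(W_{p^*})\le\mathbb E\psi(W_p)\quad\text{for convex }\psi.\tag{10}$$
This proves part 1. Part 2 needs more than the convex order (10).

### 5.2 An excess wealth inequality

For a random variable $W$, write $\bar F_W(t)=\mathbb P(W>t)$ and $\Pi_W(t)=\mathbb E(W-t)^+$.

Suppose $W$ is a nonempty finite sum of independent exponentials. Its density $g_W$ is log-concave, and is continuous and positive on $(0,\infty)$. So its hazard rate $g_W/\bar F_W$ is nondecreasing. Define $\varphi_W:[0,1]\to[0,\mathbb EW]$ by
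$$\varphi_W(\bar F_W(t))=\Pi_W(t)\quad(t\ge0),\qquad\varphi_W(0)=0.$$
This function is continuous, and for $t>0$,
$$\varphi_W'(\bar F_W(t))=\bar F_W(t)/g_W(t).$$
Hence $\varphi_W$ is convex. Also $\varphi_{cW}=c\,\varphi_W$ for $c>0$.

For $k\ge d$, let $\overline W_k$ be the average of $\min_{j\in e}\xi_j$ over the $d$-subsets $e$ of $\{1,\dots,k\}$. Its mean is $1/d$. Subtract the smallest coordinate and use the lack of memory of the exponential. With $E$ an independent exponential of mean 1, this gives
$$\overline W_d\overset{\rm law}=E/d,\qquad\overline W_k\overset{\rm law}=E/k+(1-d/k)\overline W_{k-1}\quad(k>d).\tag{11}$$
So $\overline W_k$ is a sum of independent exponentials. Put $\varphi_k=\varphi_{\overline W_k}$, and $\varphi_k=0$ for $k<d$.

The key inequality is stated for a class of functions closed under translation and under restriction to coordinate faces.

**Proposition 6.** *Let $|A|=k$, and let $p$ be nonnegative weights on the $d$-subsets of $A$. Let $w:\mathbb R_+^A\to\mathbb R$ be Lipschitz, with*
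$$w(y+s\mathbf 1_B)\ge w(y)+s\,p(B)\qquad(y\in\mathbb R_+^A,\ s\ge0,\ B\subseteq A).\tag{12}$$
*Then*
$$\mathbb E\,w(\xi)^+\ \ge\ p(A)\,\varphi_k\big(\mathbb P(w(\xi)\ge0)\big).$$

*Proof.* We use induction on $k$. There is nothing to prove if $p(A)=0$, which includes $k<d$. Rescaling $w$ and $p$, assume $p(A)=1$.

**Step 1: derivatives.** For $y\in\mathbb R_+^A$, define the continuous functions
$$m(y)=\mathbb E\,w(y+\xi)^+,\qquad\theta(y)=\mathbb P(w(y+\xi)\ge0).$$
Let $m_j(y)$ and $\theta_j(y)$ be the same quantities with $\xi_j$ replaced by $0$. Then $m(y)=\int_0^\infty e^{-s}m_j(y+s\mathbf 1_j)\,ds$, and likewise for $\theta$.

The function $m_j$ is continuous. The function $\theta_j$ is right-continuous in $y_j$, because $w$ is continuous and nondecreasing. So $m$ is $C^1$, and the right partial derivatives are
$$\partial_jm=m-m_j,\qquad\partial_j\theta=\theta-\theta_j.\tag{13}$$
By (12), $m(y+s\mathbf 1_A)\ge m(y)+s\theta(y)$. Differentiating at $s=0$ gives
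$$\frac1k\sum_jm_j\le m-\frac\theta k.\tag{14}$$
If $k=d$, this yields $m\ge\theta/d=\varphi_d(\theta)$, as required.

Assume now that $k>d$. Put $U=(1-d/k)\overline W_{k-1}$ and $W=U+E/k$, so that $\varphi_W=\varphi_k$. Apply the induction hypothesis on $A\setminus\{j\}$ to $w(y+\cdot)$, with the $j$-th increment fixed at zero. We obtain
$$m_j\ge c_j\,\varphi_U(\theta_j),\qquad c_j=\frac{k\,p(A\setminus\{j\})}{k-d}.\tag{15}$$
Each $d$-set misses $k-d$ elements of $A$, so $\frac1k\sum_jc_j=1$.

**Step 2: an extremal translate.** Put $J=m-\varphi_W(\theta)$, and suppose for a contradiction that $J(0)<0$. Since $J$ is continuous and $J\ge-1/d$, the function $e^{-\sum_jy_j}J(y)$ attains a negative minimum on $\mathbb R_+^A$. From now on, evaluate everything at a minimizer $y$.

We claim that $0<\theta<1$. If $\theta=0$, then $J=m\ge0$. If $\theta=1$, then $w(y)\ge0$ by continuity. Applying (12) successively to the level sets of $\xi$ gives
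$$w(y+\xi)\ge w(y)+\sum_ep_e\min_{j\in e}\xi_j.$$
So $m\ge1/d=\varphi_W(1)$, and again $J\ge0$. This proves the claim.

Choose $t>0$ with $\bar F_W(t)=\theta$, and put $a=\varphi_W'(\theta)=\theta/g_W(t)$. Minimality gives $\partial_jJ\ge J$ for every $j$. By (13), this says
$$m_j\le\varphi_W(\theta)+a(\theta_j-\theta).\tag{16}$$

**Step 3: the symmetric system at level $t$.** Put $\theta_\circ=\bar F_U(t)\in(0,1)$ and $m_\circ=\Pi_U(t)=\varphi_U(\theta_\circ)>0$. Since $W=U+E/k$, we have $\bar F_W'=k(\bar F_U-\bar F_W)$ and $\Pi_W'=k(\Pi_U-\Pi_W)$. Thus
$$\theta_\circ=\theta-g_W(t)/k,\qquad m_\circ=\varphi_W(\theta)-\theta/k.$$
The line in (16) therefore passes through $(\theta_\circ,m_\circ)$, and (16) becomes
$$m_j-m_\circ\le a(\theta_j-\theta_\circ).\tag{17}$$
Also, (14) and $J<0$ give
$$\frac1k\sum_jm_j<m_\circ.\tag{18}$$

Let $b=\varphi_U'(\theta_\circ)=\bar F_U(t)/g_U(t)$. The hazard rate of $U$ is nondecreasing, so $b\,g_U(s)\le\bar F_U(s)$ for $s\le t$, strictly for $s<0$. Averaging at $s=t-E/k$ gives $b\,g_W(t)<\bar F_W(t)$. Therefore
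$$\kappa:=b/a\in(0,1).$$

**Step 4: the contradiction.** By convexity of $\varphi_U$ and (17),
$$\varphi_U(\theta_j)\ge m_\circ+b(\theta_j-\theta_\circ)\ge m_\circ+\kappa(m_j-m_\circ).$$
Put $u_j=m_j/m_\circ-1\ge-1$. Then (15) gives $1+u_j\ge c_j(1+\kappa u_j)$. Now $1+\kappa u_j>0$, and
$$(1+\kappa u_j)\big(1+(1-\kappa)u_j\big)=1+u_j+\kappa(1-\kappa)u_j^2\ge1+u_j.$$
Hence $c_j\le1+(1-\kappa)u_j$. The $c_j$ average to $1$, so the $u_j$ have nonnegative average. This contradicts (18). ∎

### 5.3 The likelihood ratio order

Let $p$ be a probability distribution. Use the subscripts $p$ and $*$ for $W_p$ and $W_{p^*}=\overline W_n$.

The function $w(y)=\sum_ep_e\min_{j\in e}y_j-t$ satisfies (12). Proposition 6 and (10) give, respectively,
$$\Pi_p(t)\ge\varphi_n(\bar F_p(t)),\qquad\Pi_p(t)\ge\Pi_*(t)\qquad(t\ge0).\tag{19}$$
We claim that
$$\frac{\Pi_p(t)}{\bar F_p(t)}\ge\frac{\Pi_*(t)}{\bar F_*(t)}.\tag{20}$$
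If $\bar F_p(t)\le\bar F_*(t)$, this follows from the second inequality in (19). Otherwise it follows from the first, because $\varphi_n(\theta)/\theta$ is nondecreasing by convexity and $\varphi_n(\bar F_*(t))=\Pi_*(t)$.

Since $(\log\Pi)'=-\bar F/\Pi$, inequality (20) says that $\rho=\Pi_p/\Pi_*$ is nondecreasing. Both means equal $1/d$, so $\rho(0)=1$.

For $q\ge2$ and $W\ge0$, we have $\mathbb EW^q=q(q-1)\int_0^\infty t^{q-2}\Pi_W(t)\,dt$. By (9),
$$\frac{f_q(p)}{f_q(p^*)}=\frac{\int_0^\infty\rho(t)\,t^{q-2}\Pi_*(t)\,dt}{\int_0^\infty t^{q-2}\Pi_*(t)\,dt}.$$
This is the mean of the nondecreasing function $\rho$ under a probability measure. Passing from $q$ to $q+1$ reweights that measure by the increasing function $t$. By Chebyshev's association inequality, the mean does not decrease. It is also at least $1$, which is the value of the ratio at $q=0$ and $q=1$. This proves part 2.

If $\sum_q\Lambda^qf_q(p)$ is finite, then so is $\sum_q\Lambda^qf_q(p^*)$, and the uniform system is stable. By (3), the ratio $\mathbb P(Q(p)=q)/\mathbb P(Q(p^*)=q)$ is nondecreasing in $q$. This is the likelihood ratio order, which implies the usual stochastic order. ∎

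**Remark (finite buffers).** Part 2 of Theorem 4 involves no stability assumption. If the total number of jobs is capped, the stationary law is the truncation of (1) [4, 13]. So uniform sampling also minimizes the blocking probability, for every cap and every arrival rate.
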